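\documentclass[12pt,oneside]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PH}{\mathit{PH}}
\newcommand{\VR}{\mathrm{VR}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{counterexample}[theorem]{Counterexample}

\begin{document}
\title[Rips Persistence and Fractal Dimension]{Vietoris--Rips Persistent Homology Recovers \\ Fractal Dimensions Greater Than One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
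We prove that a subset of $\R^m$ of dimension greater than one contains, for every $i$, a set of $2i+2$ points whose Vietoris--Rips complex is an $i$-sphere. The non-triviality constants that limit Schweinhart's theorems on dimension estimation are therefore equal to $1$ for this complex, in every degree $i\geq 1$ and every ambient dimension $m\geq 2$. We use this to compute the persistent homology dimension without any regularity hypothesis. If $x_1,x_2,\ldots$ are i.i.d.~samples from a compactly supported measure whose R\'enyi dimension $D_q$ of order $q\in(0,1)$ exceeds one, and $\alpha=(1-q)D_q$, then almost surely
\[\limsup_{n\to\infty}\frac{1}{\log n}\,\log\sum_{I\in\PH_1(x_1,\ldots,x_n)}|I|^\alpha=q\,.\]
The same is true in every degree once intervals that are short compared with their death time receive a smaller weight. An example shows that a correction is needed in all degrees $i\geq2$. The threshold one is sharp.
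\end{abstract}
\maketitle

\section{Introduction}

In 1988, Steele~\cite{steele} determined the growth of the power-weighted minimum spanning tree on a sample from a non-singular measure, and suggested that such trees could measure the dimension of a fractal. Van de Weygaert, Jones and Mart\'inez~\cite{weygaert} used them to estimate the generalized dimensions of multifractals. Kozma, Lotker and Stupp~\cite{kozma} proved that their extremal growth gives the upper box dimension. The edges of a minimum spanning tree are the intervals of persistent homology in degree zero, and Adams et al.~\cite{adams} proposed estimating dimension from the sums
\[E^i_\alpha(\x_n)=\sum_{I\in\PH_i(\x_n)}|I|^\alpha\]
in any degree. Here $\x_n=\{x_1,\ldots,x_n\}$ is an i.i.d.~sample from a probability measure $\mu$. Throughout this paper $\PH_i$ is the reduced persistent homology of the Vietoris--Rips (or Rips) complex.

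Divol and Polonik~\cite{divol} studied these sums for densities on a cube. The fractal case was taken up by Schweinhart~\cite{S1}. He assumed that $\mu$ is \emph{$d$-Ahlfors regular}, meaning that $\mu(B_r(x))\approx r^d$ for small balls centered in the support. (We write $\approx$ when a ratio lies between two positive constants.) He proved that $E^0_\alpha(\x_n)\approx n^{(d-\alpha)/d}$ with high probability for $0<\alpha<d$. His theorems in higher degrees need two further hypotheses. One is a bound on the number of intervals. The other is that $d>\gamma_i^m$, for the following constant.

\begin{Definition}[\cite{S1}]\label{def:gamma}
A finite set $A\subset\Z^m$ has a \textbf{stable} $\PH_i$ class if there is a $c>0$ with the following property: every set that lies in the union of the unit cubes centered at the points of $A$, and meets each of them, has a $\PH_i$ interval longer than $c$. Let $\xi_i^m(N)$ be the largest cardinality of a subset of $\{1,\ldots,N\}^m$ none of whose subsets has a stable class. The \textbf{non-triviality constant} is
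\[\gamma_i^m=\liminf_{N\to\infty}\frac{\log\xi_i^m(N)}{\log N}\,.\]
\end{Definition}

For $i\geq1$, the only estimate in~\cite{S1} is $\gamma_1^m\leq m-\frac12$ for the \v{C}ech complex, which comes from~\cite{S2}. None is given for the Rips complex. Ahlfors regularity is also a serious restriction: the computations in~\cite{JS} suggest that, for chaotic attractors, the estimated dimension changes with $\alpha$.

We determine $\gamma_i^m$ for the Rips complex. We then identify what the estimator measures for an arbitrary compactly supported measure of dimension greater than one.

\subsection{Our Results on Non-triviality}

\begin{Definition}
An \textbf{$i$-octahedron} is a list of points $u_0,v_0,\ldots,u_i,v_i$ such that every \textbf{diagonal} $|u_j-v_j|$ is longer than every distance between two points with different indices. Its \textbf{gap} is the shortest diagonal minus the longest of those other distances. (If $i=0$, we require $u_0\neq v_0$, and the gap is $|u_0-v_0|$.)
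\end{Definition}

At scales inside the gap, the Rips complex of an $i$-octahedron is the boundary of a cross-polytope, which is an $i$-sphere. These are the smallest sets with non-zero Rips homology in degree $i$; see~\cite{kahle}. Our main result is that every set of dimension greater than one contains them.

\begin{theorem}\label{thm:main}
Let $m\geq2$, $i\geq0$ and $s>1$. If $L$ is sufficiently large, then every collection of at least $2^{sL}$ dyadic cubes of side $2^{-L}$ in $[0,1)^m$ contains $2i+2$ cubes whose centers form an $i$-octahedron with gap greater than $3\sqrt m\,2^{-L}$. Consequently:
\begin{enumerate}
\item[(a)] Every subset of $\R^m$ of Assouad dimension greater than one contains an $i$-octahedron for every $i$. In particular, so does every set of Hausdorff or upper box dimension greater than one.
\item[(b)] For the Rips complex, $\gamma_i^m=1$ for all $i\geq1$ and $m\geq2$.
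\end{enumerate}
\end{theorem}

The threshold depends on neither $i$ nor $m$. By contrast, subsets of an $i$-plane have no \v{C}ech homology in degree $i$, so the \v{C}ech constant is at least $i$ when $i\leq m$. Subsets of a line have no Rips homology in positive degrees, so the threshold one is sharp in each of our theorems when $i\geq1$.

\subsection{Our Results for Random Samples}

To treat all degrees together, we allow an extra factor that discounts intervals which are short compared with their death time. For $\kappa\geq0$, let
\[E^i_{\alpha,\kappa}(\x)=\sum_{I\in\PH_i(\x)}|I|^\alpha\left(\frac{|I|}{\sup I}\right)^{\kappa}.\]
Thus $E^i_{\alpha,0}=E^i_\alpha$. We call $\kappa$ \textbf{admissible} if $i\leq1$ and $\kappa\geq0$, or if $i\geq2$ and $\kappa>mi$.

\begin{theorem}\label{thm:regular}
Let $\mu$ be a $d$-Ahlfors regular measure on $\R^m$ with $d>1$. Let $0<\alpha<d$ and $i\geq0$. For every $\kappa\geq0$ there is a $c>0$ such that $E^i_{\alpha,\kappa}(\x_n)\geq c\,n^{(d-\alpha)/d}$ with high probability. If $\kappa$ is admissible, then
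\[E^i_{\alpha,\kappa}(\x_n)\approx n^{\frac{d-\alpha}{d}}\]
with high probability. In particular, this holds for $E^1_\alpha$.
\end{theorem}

No hypothesis on the number of intervals is needed. The discount cannot be omitted when $i\geq2$.

\begin{counterexample}\label{counter}
For each $i\geq2$ there is a $2$-Ahlfors regular measure on $\R^{i+6}$ such that $\E\,E^i_\alpha(\x_n)\geq c_\alpha n^{3/2-\alpha}$ for every $\alpha>0$ and all large $n$, with $c_\alpha>0$. For $\alpha<1$, this exceeds $n^{(2-\alpha)/2}$ by a power of $n$.
\end{counterexample}

\subsection{Dimension Estimation}

Following~\cite{S1}, where $\kappa=0$, put
\[\dim_{\PH_i^{\alpha,\kappa}}(\mu)=\frac{\alpha}{1-\beta}\,,\qquad\text{where}\quad\beta=\limsup_{n\to\infty}\frac{\log\E\,E^i_{\alpha,\kappa}(\x_n)}{\log n}\,.\]
Let $\mathcal D_k$ be the dyadic cubes of side $2^{-k}$. For $0<q\leq1$, let
\[S_k(q)=\sum_{Q\in\mathcal D_k}\mu(Q)^q\qquad\text{and}\qquad\tau(q)=\limsup_{k\to\infty}\frac{\log_2S_k(q)}{k}\,.\]
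The (upper) \textbf{R\'enyi dimension} of order $q<1$ is $D_q=\tau(q)/(1-q)$.

\begin{theorem}\label{thm:general}
Let $\mu$ be a compactly supported probability measure on $\R^m$. Suppose that $0<q<1$ and $D_q>1$, and let $\alpha=(1-q)D_q$. For every $i\geq0$ and every admissible $\kappa$,
\[\dim_{\PH_i^{\alpha,\kappa}}(\mu)=D_q\,,\qquad\text{and}\qquad\limsup_{n\to\infty}\frac{\log E^i_{\alpha,\kappa}(\x_n)}{\log n}=q\quad\text{almost surely.}\]
\end{theorem}

A relation of this kind in degree zero is the premise of~\cite{weygaert}. The theorem says that all degrees give the same answer as the minimum spanning tree:

\begin{corollary}\label{cor:same}
Let $\mu$ be a compactly supported probability measure on $\R^m$, and let $\alpha>0$. If $\dim_{\PH_0^{\alpha,0}}(\mu)>\max(1,\alpha)$, then $\dim_{\PH_i^{\alpha,\kappa}}(\mu)=\dim_{\PH_0^{\alpha,0}}(\mu)$ for every $i$ and every admissible $\kappa$.
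\end{corollary}

There is also an extremal version. Schweinhart~\cite{S2} asked for hypotheses under which the following identity holds when $\kappa=0$, and proved the inequality $\leq$ for the Rips complex in degree one.

\begin{theorem}\label{thm:box}
Let $X\subset\R^m$ be bounded, with upper box dimension $\dim_{\mathrm{box}}(X)>1$. For every $i\geq0$ and every admissible $\kappa$,
\[\inf\Big\{\alpha>0:\sup_{\x\subset X\text{ finite}}E^i_{\alpha,\kappa}(\x)<\infty\Big\}=\dim_{\mathrm{box}}(X)\,.\]
\end{theorem}

\subsection{A Conjecture}
In degree two, our counterexample exhibits only about $\epsilon^{-3/2}$ intervals of length $\epsilon$ on a two-dimensional set. That is too few to affect the extremal dimension, which suggests the following.

\begin{conj}
Theorem~\ref{thm:box} holds for $i=2$ and $\kappa=0$.
\end{conj}

\section{Preliminaries}

We collect the properties of persistent homology that we use, and then describe the limit objects in the proof of Theorem~\ref{thm:main}. The main tool is Lemma~\ref{lem:thin}.

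\subsection{Notation}
Logarithms are to base $2$. The orthogonal projection onto a subspace $V$ is $\pi_V$, and the distance between subspaces is $\|\pi_V-\pi_W\|$. For a vector $e$, we abbreviate $V+\spn(e)$ to $V+e$. For a number or vector $\xi$, put $[\xi]_k=\lfloor2^k\xi\rfloor$, taken in each coordinate. We write $H$ for Shannon entropy and $I(\cdot\,;\cdot)$ for mutual information. Unless stated otherwise, $O(1)$ depends only on $m$. We often use the following fact: if $\xi'$ takes $O(1)$ values given $\xi$, then $H(\xi'\mid\xi)=O(1)$.

\subsection{Persistent Homology}
The complex $\VR(\x,r)$ consists of the finite subsets of $\x$ of diameter less than $r$. Homology has coefficients in a fixed field. We use three facts about finite sets.
\begin{enumerate}
\item \textbf{Stability}~\cite{CdSO}. If $\x$ and $\mathbf y$ are within Hausdorff distance $\delta$, then the intervals of $\PH_i(\x)$ longer than $4\delta$ inject into $\PH_i(\mathbf y)$, with endpoints moving by at most $2\delta$.
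\item \textbf{Linear size in low degrees.} If $\x\subset\R^m$ and $i\leq1$, then $\PH_i(\x)$ has $O(|\x|)$ intervals. For $i=1$ this is proved in~\cite{S2}, following Goff~\cite{goff}.
\item \textbf{Octahedra.} An $i$-octahedron has a $\PH_i$ interval that is at least as long as its gap and ends at its shortest diagonal. Indeed, the complex is one fixed sphere throughout the gap and is a cone afterwards.
\end{enumerate}

\subsection{CP-Distributions}
The following construction is due to Furstenberg~\cite{furstenberg}; see also~\cite{HS}. Let $\Sigma=(\{0,1\}^m)^{\mathbb N}$. A sequence $x\in\Sigma$ lists the binary digits of a point of $[0,1]^m$, and we use the same letter for that point. Let $x_{\leq k}$ be the first $k$ digits. A \emph{cylinder} of level $k$ is the set of sequences with given first $k$ digits. For a probability measure $\nu$ on $\Sigma$, let $\spt\nu\subset[0,1]^m$ be the image of its support. If $w$ is a cylinder with $\nu(w)>0$, let $\nu^w$ be the normalized restriction of $\nu$ to $w$, with the initial digits deleted.

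Consider the Markov chain that moves from $\nu$ to $\nu^w$ with probability $\nu(w)$, where $w$ ranges over cylinders of level one. Its state space is weakly compact, and its transition operator preserves continuous functions. A \textbf{CP-distribution} is a stationary distribution $P$ of this chain. It is \textbf{ergodic} if it is an extreme point among stationary distributions.

Let $\Omega$ be the set of pairs $(\nu,x)$ such that every cylinder containing $x$ has positive measure. Give $\Omega$ the law $\Prob(d\nu,dx)=P(d\nu)\,\nu(dx)$. The map $T$ that sends $(\nu,x)$ to $\nu^{x_{\leq1}}$ and the shift of $x$ preserves $\Prob$, and it is ergodic if $P$ is. The dimension of $P$ is $\dim P=H(x_{\leq1}\mid\nu)$.

Fix an ergodic CP-distribution $P$. For a subspace $V$, put $h_l(V)=H([\pi_Vx]_l\mid\nu)$. By stationarity,
\begin{equation}\label{eq:stationary}
H\big([\pi_Vx]_{k+l}\mid\nu,x_{\leq k}\big)=h_l(V)+O(1)\,.
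\end{equation}
The next two lemmas are forms of the local entropy averages of Hochman and Shmerkin~\cite{HS}.

\begin{Lemma}\label{lem:Delta}
The limit $\Delta(V)=\lim_l h_l(V)/l$ exists and has the following properties.
\begin{enumerate}
\item[(i)] $h_l(V)\leq l\Delta(V)+O(1)$.
\item[(ii)] $\Delta$ is monotone under inclusion, $\Delta(V)\leq\dim V$, $\Delta(\R^m)=\dim P$, and
\[\Delta(V+W)+\Delta(V\cap W)\leq\Delta(V)+\Delta(W)\,.\]
\item[(iii)] Given $V$ and $\epsilon>0$, there is an $l_0$ such that $h_l(V')\geq(\Delta(V)-\epsilon)l$ for all $l\geq l_0$ and all $V'$ in a fixed neighborhood of $V$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Given $x_{\leq k}$, the variable $[\pi_Vx]_k$ takes $O(1)$ values. So Equation~\ref{eq:stationary} gives $h_{k+l}(V)\geq h_k(V)+h_l(V)-O(1)$, and Fekete's lemma yields the limit and (i). The chain rule gives $h_l(\R^m)=l\dim P+O(1)$. The last inequality in (ii) is submodularity of entropy: up to a number of choices independent of $l$, the variables $[\pi_Vx]_l$ and $[\pi_Wx]_l$ each determine $[\pi_{V\cap W}x]_l$, and together they determine $[\pi_{V+W}x]_l$. The rest of (ii) is clear. Finally,
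\begin{equation}\label{eq:close}
h_l(V')=h_l(V)+O(1)\quad\text{if}\quad\|\pi_V-\pi_{V'}\|\leq2^{-l}.
\end{equation}
Using this for one large $l$, and then superadditivity for $V'$, proves (iii).
\end{proof}

We write $\Delta(e)$ for $\Delta(\spn e)$.

\subsection{Thin Sets}
For a subspace $W$ and $l\geq1$, define a function on $\Omega$ by
\[\iota_{W,l}(\nu,x)=-\log\nu\big\{x':|\pi_W(x'-x)|\leq4\sqrt m\,2^{-l}\big\}\,.\]
It is non-negative and its mean is at most $ml$. Also,
\begin{equation}\label{eq:iota}
\E\,\iota_{W,l}\geq h_l(W)-O(1)\,.
\end{equation}
To see this, let $p_D$ and $p'_D$ be the masses that the projection of $\nu$ gives to a cube $D\in\mathcal D_l$ and to a suitable bounded dilate of $D$. Jensen's inequality gives $\sum p_D\log(p'_D/p_D)\leq\log\sum p'_D=O(1)$.

Fix a countable dense set $\mathcal V$ of subspaces. Call $(\nu,x)$ \textbf{generic} if its ergodic averages of $\iota_{W,l}$ converge to the mean for all $W\in\mathcal V$ and all $l$. Call $\nu$ \textbf{typical} if $(\nu,x)$ is generic for $\nu$-almost every $x$. By the ergodic theorem, $P$-almost every $\nu$ is typical. For $G\subset\Omega$, write $G(\nu)=\{x:(\nu,x)\in G\}$.

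\begin{Lemma}[Thin Set Lemma]\label{lem:thin}
Let $V,V'$ be subspaces and $\epsilon>0$. There are $\theta>0$ and Borel sets $G_1\subset G_2\subset\cdots\subset\Omega$, whose union contains all generic pairs, with the following property. If $Y\subset G_N(\nu)$ is a Borel set and, for all $x,x'\in Y$,
\[|\pi_V(x-x')|\leq\theta|x-x'|+2^{-N}\quad\text{and}\quad|\pi_{V'}(x-x')|\leq\theta|x-x'|+2^{-2N},\]
then $\nu(Y)\leq2^{-N(\Delta(V)+\Delta(V')-\epsilon)}$.
\end{Lemma}
\begin{proof}
Let $l$ be large, let $\theta=2^{-l}$, and choose $W,W'\in\mathcal V$ within $2^{-l}$ of $V,V'$. By Equations~\ref{eq:close} and~\ref{eq:iota}, we may assume that $\E\,\iota_{W,l}\geq l(\Delta(V)-\epsilon/8)$, and likewise for $W'$ and $V'$. Given $N\geq l$, put
\[\iota_k=\iota_{W,l}\circ T^k\quad(0\leq k\leq N-l),\qquad\iota_k=\iota_{W',l}\circ T^k\quad(N\leq k\leq2N-l).\]
A generic pair satisfies
\begin{equation}\label{eq:birkhoff}
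\sum_k\iota_k\geq lNu\,,\qquad\text{where }u=\Delta(V)+\Delta(V')-\epsilon/2,
\end{equation}
for all large $N$. Let $G_N$ be the set of pairs for which this holds at $N$ and at all larger integers. Take $G_N$ to be empty if $N<l$ or $2^{\epsilon N/2}<l$.

Let $Y_k$ be the union of the cylinders of level $k$ that meet $Y$. Let $p_k(x)$ be the conditional $\nu$-measure of $Y_{k+l}$ in the cylinder of level $k$ containing $x$. Suppose that $k\leq N-l$, that $x\in Y$, and that $x''\in Y_{k+l}$ lies in the same cylinder of level $k$ as $x$. The hypothesis gives $|\pi_W(x''-x)|\leq(3\sqrt m+1)2^{-k-l}$. Hence $p_k\leq2^{-\iota_k}$ on $Y$. The same argument with $W'$ applies for $N\leq k\leq2N-l$.

Now restrict $k$ to one residue class modulo $l$. The function $1_{Y_{k+l}}/p_k$, with $0/0=0$, depends only on $x_{\leq k+l}$ and has conditional mean at most one given $x_{\leq k}$. So the product of these functions has integral at most one. By Markov's inequality, the points of $Y$ at which the sum of $\iota_k$ over this class is at least $Nu$ have measure at most $2^{-Nu}$. By Equation~\ref{eq:birkhoff}, every point of $Y$ has this property for some class. Therefore $\nu(Y)\leq l\,2^{-Nu}$, which proves the lemma.
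\end{proof}

\section{Projections in the Directions of Chords}

In this section we prove that, when $\dim P>1$, the direction joining two typical points is a direction of full projection.

\begin{Proposition}\label{prop:chords}
Suppose that $\dim P>1$ and that $\nu$ is typical. For $\nu\times\nu$-almost every $(x,y)$, the vector $x-y$ is non-zero and $\Delta(x-y)=1$.
\end{Proposition}

In the plane, this follows from Wu's theorem~\cite{wu} that only countably many directions are exceptional; see Orponen~\cite{orponen} for an earlier result in the same direction. We need all dimensions, so we give a proof. The idea is taken from those papers: a small change of direction replaces a projection by a convolution, and convolution increases entropy.

\subsection{Two Tools}

\begin{Lemma}\label{lem:marstrand}
If $V\neq0$ and $\Delta(V)\leq1$, then $\Delta(e)=\Delta(V)$ for almost every unit vector $e\in V$.
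\end{Lemma}
\begin{proof}
Let $t=\Delta(V)$ and let $\nu$ be typical. By Lemma~\ref{lem:thin} with $V'=0$, the projection of $\nu$ to $V$ gives zero mass to sets of Hausdorff dimension less than $t$. By Marstrand's projection theorem for measures~\cite{HK}, so does its projection to almost every line in $V$. Such a projection has lower local dimension at least $t$ almost everywhere, so its entropy at scale $2^{-l}$ is at least $(t-o(1))l$. Fubini's theorem and Fatou's lemma give $\Delta(e)\geq t$ for almost every $e$. Monotonicity gives the reverse inequality.
\end{proof}

For a probability measure $\rho$ on $\R$, let $H_M(\rho)$ be its entropy on dyadic intervals of length $2^{-M}$. A \emph{component of level $k$} is the normalized restriction of $\rho$ to a dyadic interval of length $2^{-k}$, rescaled to $[0,1]$. It is chosen at random with probability equal to the mass of the interval.

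\begin{theorem}[Hochman {\cite[Theorem 2.7]{hochman}}]\label{thm:hochman}
For every $\epsilon>0$ and integer $l\geq1$ there is a $\sigma>0$ such that the following holds for all large $M$. If $\rho,\rho'$ are probability measures on $[0,1]$ and $H_M(\rho*\rho')<H_M(\rho)+\sigma M$, then there are disjoint sets $\mathcal I,\mathcal J\subset\{1,\ldots,M\}$ with $|\mathcal I\cup\mathcal J|>(1-\epsilon)M$ such that:
\begin{itemize}
\item for $k\in\mathcal I$, a component of $\rho$ of level $k$ has $H_l>(1-\epsilon)l$ with probability greater than $1-\epsilon$;
\item for $k\in\mathcal J$, a component of $\rho'$ of level $k$ has $H_l<\epsilon l$ with probability greater than $1-\epsilon$.
\end{itemize}
\end{theorem}

Let $u(\rho)$ be the probability that a component of $\rho$, of a level chosen uniformly from $\{1,\ldots,M\}$, has $H_l>(1-\epsilon)l$. For $\epsilon\leq1/2$, the conclusion above gives $|\mathcal I|\leq2u(\rho)M$. By the chain rule, $H_M(\rho')/M$ is at most $l/M$ plus the average of $H_l/l$ over the components of $\rho'$. So the conclusion implies
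\begin{equation}\label{eq:inverse}
H_M(\rho')/M\leq3\epsilon+2u(\rho)+l/M\,.
\end{equation}

\subsection{Perturbing a Direction}

\begin{Lemma}\label{lem:increment}
Let $e$ be a unit vector with $t=\Delta(e)<1$. Let $\mathcal W$ be a compact set of unit vectors orthogonal to $e$ such that $\Delta(\spn(e,w))>t$ for all $w\in\mathcal W$. Then there is a $\delta_0>0$ such that $\Delta(e+\delta w)>t$ for all $w\in\mathcal W$ and $0<\delta<\delta_0$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:Delta}(iii) and compactness, there is an $\eta>0$ such that $h_n(\spn(e,w))\geq(t+2\eta)n$ for all $w\in\mathcal W$ and all large $n$. Write $\delta=c2^{-n}$ with $1/2<c\leq1$, and put
\[a=e\cdot x,\qquad b=c\,w\cdot x,\qquad z=(e+\delta w)\cdot x=a+2^{-n}b\,.\]
Abbreviate $[a]_k$ to $a_k$, and similarly for $b$ and $z$. All entropies in this proof are conditional on $\nu$.

Fix $0<\epsilon<\min((1-t)/2,\eta/12)$. We will choose an integer $l$, then an integer $M$, and then let $n\to\infty$. Terms written with $o(\cdot)$ refer to this last limit and are uniform in $w$ and $c$.

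\emph{Step 1: near independence.} We have $H(a_{2n}\mid a_n)=tn+o(n)$. The pair $(a_n,b_n)$ takes $O(1)$ values given $x_{\leq n}$, so Equation~\ref{eq:stationary} gives $H(a_{2n}\mid a_n,b_n)\geq tn-o(n)$. Also $H(b_n\mid a_n)\geq2\eta n-o(n)$, by the choice of $\eta$. Therefore, for large $n$,
\begin{equation}\label{eq:mutual}
I(a_{2n};b_n\mid a_n)=o(n)\qquad\text{and}\qquad H(b_n\mid a_{2n})\geq\eta n\,.
\end{equation}

\emph{Step 2: reduction to convolutions.} Let $J=\lfloor n/M\rfloor$, and let $j$ range over $0,M,\ldots,(J-1)M$. Let $\mathcal F_j$ be the $\sigma$-algebra generated by $\nu$, $a_{n+j}$ and $b_j$. Let $\rho_j$ and $\rho_j'$ be the conditional laws, given $\mathcal F_j$, of the fractional parts of $2^{n+j}a$ and $2^jb$. From now on, $\E$ includes the average over $j$.

The chain rule gives
\[I(a_{2n};b_n\mid\mathcal F_j)\geq I(a_{n+j+M};b_{j+M}\mid\mathcal F_j)+I(a_{2n};b_n\mid\mathcal F_{j+M})\,,\]
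and also $I(a_{2n};b_n\mid\mathcal F_0)\leq I(a_{2n};b_n\mid a_n)$. By Equation~\ref{eq:mutual}, the average of $I(a_{n+j+M};b_{j+M}\mid\mathcal F_j)$ is therefore $o(1)$. Given $\mathcal F_j$, each of these two variables takes at most $2^M$ values. By Pinsker's inequality and uniform continuity of entropy on a finite simplex, replacing them by conditionally independent copies changes the average conditional entropy of their sum by $o(1)$. That sum differs from $z_{n+j+M}$ by $0$ or $1$. So the average of $H(z_{n+j+M}\mid\mathcal F_j)$ is at least $\E H_M(\rho_j*\rho_j')-O(1)-o(1)$.

Given $\mathcal F_j$, the variable $z_{n+j}$ takes at most two values. Moreover, $H(z_n)=H(a_n)+O(1)$. Expanding $H(z_{2n})$ by the chain rule gives
\begin{equation}\label{eq:conv}
H(z_{2n})\geq tn+J\big(\E H_M(\rho_j*\rho_j')-O(1)\big)-o(n)\,.
\end{equation}
The two factors satisfy
\begin{equation}\label{eq:factors}
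\E H_M(\rho_j)\geq h_M(\spn e)-O(1)\qquad\text{and}\qquad\E H_M(\rho_j')\geq\eta M-o(1)\,.
\end{equation}
The first inequality follows by conditioning further on $x_{\leq n+j}$ and using Equation~\ref{eq:stationary}. The second holds because
\[\sum_jH(b_{j+M}\mid\mathcal F_j)\geq\sum_jH(b_{j+M}\mid a_{2n},b_j)\geq H(b_n\mid a_{2n})-O(M)\,.\]

\emph{Step 3: few components of $\rho_j$ are uniform.} For $n+j<k\leq n+j+M$, let $\mathcal G$ be generated by $\nu$, $a_k$ and $b_j$. Let $\xi$ be minus the logarithm of the conditional probability, given $\mathcal G$, of the observed value of $a_{k+l}$. The conditional mean of $\xi$ given $\mathcal G$ is the entropy $H_l$ of a random component of $\rho_j$ of level $k-n-j$. The mean of $\xi$ is at most $H(a_{k+l})-H(a_k)$. These differences telescope, so after averaging over $j$ and $k$ we have
\begin{equation}\label{eq:mean}
\E\,\xi\leq tl+o(1)\,.
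\end{equation}

Let $\zeta>0$. At most $2^{(t-\zeta)l}$ values of $a_{k+l}$ have conditional probability at least $2^{-(t-\zeta)l}$. The pair $(a_k,b_j)$ takes $O(1)$ values given $x_{\leq k}$. Write $(\nu',x')=T^k(\nu,x)$. On the event $\xi\leq(t-\zeta)l$, the number $e\cdot x'$ thus lies in one of $O(2^{(t-\zeta)l})$ intervals of length $2^{-l}$, and these intervals depend only on $\nu$ and $x_{\leq k}$. Given those data, $x'$ has law $\nu'$. Apply Lemma~\ref{lem:thin} to $\nu'$ with $V=\spn e$, $V'=0$, $N=l$ and error $\zeta/2$. Since $T$ preserves $\Prob$,
\[\Prob\big(\xi\leq(t-\zeta)l\big)\leq\Prob(\Omega\setminus G_l)+O(2^{-\zeta l/2})\,.\]
The right side tends to zero as $l\to\infty$ and does not depend on $n,M,j,k,w$ or $c$. As $\xi\geq0$, it follows that $\E(tl-\xi)_+\leq\omega_ll$ for a sequence $\omega_l\to0$. Equation~\ref{eq:mean} then gives $\E(\xi-tl)_+\leq\omega_ll+o(1)$. By the inequalities of Jensen and Markov,
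\[\E\,u(\rho_j)\leq\frac{\omega_l+o(1)}{1-\epsilon-t}\,.\]
Fix $l$ so that, for any $M$, this is at most $\epsilon$ when $n$ is large.

\emph{Step 4: entropy increases.} Let $\sigma$ be given by Theorem~\ref{thm:hochman}, and take $M$ large, with $l/M\leq\epsilon$. Let $p$ be the probability that $H_M(\rho_j*\rho_j')\geq H_M(\rho_j)+\sigma M$. Equations~\ref{eq:inverse} and~\ref{eq:factors} give $\eta-o(1)\leq p+6\epsilon$, so $p\geq\eta/3$ for large $n$. We always have $H_M(\rho_j*\rho_j')\geq H_M(\rho_j)-O(1)$. Hence
\[\E H_M(\rho_j*\rho_j')\geq h_M(\spn e)+\eta\sigma M/3-O(1)\,.\]
Since $h_M(\spn e)/M\to t$, we can fix $M$ so that Equation~\ref{eq:conv} becomes
\[H(z_{2n})\geq2tn+\eta\sigma n/4-o(n)\,.\]
By Lemma~\ref{lem:Delta}(i), $\Delta(e+\delta w)>t$ for all sufficiently large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chords}]
Call a non-zero subspace $V$ \emph{exceptional} if $\Delta(V)<1$ and every strictly larger subspace has a strictly larger value of $\Delta$. Every line with $\Delta<1$ lies in an exceptional subspace: take a subspace of maximal dimension that contains it and has the same value.

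Let $V$ be exceptional and $t=\Delta(V)$. By Lemma~\ref{lem:marstrand}, $V$ has a basis of unit vectors $e_j$ with $\Delta(e_j)=t$. For a unit vector $w\in V^\perp$, submodularity gives
\[\Delta(\spn(e_j,w))\geq\Delta(V+w)+\Delta(e_j)-\Delta(V)>t\,.\]
A subspace $V'\neq V$ close to $V$ is the graph of a small non-zero linear map $\Lambda:V\to V^\perp$. Some $\Lambda e_j$ is non-zero, and Lemma~\ref{lem:increment} gives $\Delta(V')\geq\Delta(e_j+\Lambda e_j)>t$. So $V$ is a strict local minimum of $\Delta$. A function on a separable metric space has only countably many strict local minima. Hence there are countably many exceptional subspaces.

If $\Delta(V)<1$, then $\Delta(V^\perp)\geq\dim P-\Delta(V)>0$. Applying Lemma~\ref{lem:thin} to the pair $(V^\perp,0)$ and letting $N\to\infty$ shows that every translate of $V$ is $\nu$-null. By Fubini's theorem, for almost every $(x,y)$ the vector $x-y$ is non-zero and lies in no exceptional subspace.
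\end{proof}

\section{The Proof of Non-triviality}

A \textbf{crossing} between two sets $A$ and $B$ consists of points $x,x'\in A$ and $y,y'\in B$ with
\[\min\big(|x-y|,|x'-y'|\big)>\max\big(|x-y'|,|x'-y|\big)\,.\]
We show that a typical measure has a crossing near any two points of its support, and then build octahedra from crossings. If there were no crossing, the distance would be nearly constant on a large product set $A'\times B'$. This forces $A'$ and $B'$ to lie near orthogonal affine subspaces, and the Thin Set Lemma shows that such sets cannot both be large.

\subsection{A Lemma on Product Sets}
The dyadic decomposition in the next proof is familiar from Zarankiewicz problems for semilinear graphs~\cite{BCSTT}.

\begin{Lemma}\label{lem:product}
Let $A$ and $B$ be finite sets, each carrying a measure of total mass at most one, and let $b$ be an integer with $|B|+1<2^b$. Suppose that $f:A\times B\to\R$ never satisfies
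\[\min\big(f(x,y),f(x',y')\big)>\max\big(f(x,y'),f(x',y)\big)\,.\]
If the set $\{r<f\leq r'\}$ has product measure $p$, then it contains a set $A'\times B'$ of product measure at least $p^2/(b+1)^4$.
\end{Lemma}
\begin{proof}
By hypothesis, the sets $\{y:f(x,y)>r\}$ are totally ordered by inclusion. Let $\phi(x)$ be the cardinality of this set. Let $\psi(y)$ be the least value of $\phi(x)$ with $f(x,y)>r$, or $|B|+1$ if there is no such $x$. Then $f(x,y)>r$ if and only if $\phi(x)\geq\psi(y)$.

Call a union $\bigcup_jA_j\times B_j$ a \emph{block set} if the $A_j$ are pairwise disjoint and the $B_j$ are pairwise disjoint. The set $\{\phi=\psi\}$ is a block set. Each of $\{\phi>\psi\}$ and $\{\phi<\psi\}$ is a union of $b$ block sets, according to the leading binary digit in which $\phi$ and $\psi$ differ. The same applies with $r'$ in place of $r$, and the intersection of two block sets is a block set. So $\{r<f\leq r'\}$ contains a block set of measure at least $p/(b+1)^2$. If its sides have masses $a_j$ and $b_j$, the Cauchy--Schwarz inequality gives
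\[\frac{p}{(b+1)^2}\leq\sum_ja_jb_j\leq\max_j\sqrt{a_jb_j}\,\sum_j\sqrt{a_jb_j}\leq\max_j\sqrt{a_jb_j}\,.\qedhere\]
\end{proof}

\subsection{Crossings}

\begin{Proposition}\label{prop:crossing}
Suppose that $P$ is ergodic, $\dim P>1$, and $\nu$ is typical. If $u$ and $v$ are distinct points of $\spt\nu$, then there is a crossing between any neighborhoods of $u$ and $v$ in $\spt\nu$.
\end{Proposition}
\begin{proof}
Suppose that two open neighborhoods have no crossing. By Proposition~\ref{prop:chords}, we may move $u$ and $v$ within them so that $e=(u-v)/|u-v|$ satisfies $\Delta(e)=1$. Write $\dim P=1+4\epsilon$.

For each subspace $W$, apply Lemma~\ref{lem:thin} with $V=W+e$ and $V'=\spn e$. Call the resulting objects $\theta(W)$ and $G^W_N$. Choose $C(W)\geq1$ so that $|\pi_{W+e}z|\leq C(W)(|e\cdot z|+|\pi_Wz|)$ for all $z\in\R^m$, and put
\[\theta'(W)=\min\left(\frac{\theta(W)}{2C(W)},\frac{\theta(W^\perp)}{2C(W^\perp)}\right).\]
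By compactness, there is a finite family $\mathcal S$ of subspaces such that every subspace is within $\theta'(W)$ of some $W\in\mathcal S$. Let $\theta_0$ be the minimum of $\theta'$ on $\mathcal S$.

Shrink the two neighborhoods so that, whenever $x,x'$ lie in one and $y$ lies in the other, the vector $x+x'-2y$ has length at least $|u-v|$ and direction within $\theta_0$ of $\pm e$. Since $\nu$ is typical, there are an $N_0$ and Borel sets $A,B\subset\Sigma$ of positive measure with two properties. Their points lie in the respective neighborhoods, and they are contained in $G^W_{N_0}(\nu)\cap G^{W^\perp}_{N_0}(\nu)$ for every $W\in\mathcal S$.

Let $N\geq N_0$ and $\delta=2^{-2N-k_0}$, where the integer $k_0\geq0$ will be fixed below. The constants $C$ in this proof depend on neither $N$ nor $k_0$. Cut $A$ and $B$ into pieces by the cylinders of level $2N+k_0$. Choose a point in each non-empty piece, and give it the mass of that piece. The function $f(x,y)=|x-y|^2$ on these points satisfies the hypothesis of Lemma~\ref{lem:product}. Some interval of length $\delta$ contains its value on a set of pairs of measure at least $\delta/C$. The lemma therefore gives unions of pieces $A'\subset A$ and $B'\subset B$ such that
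\begin{equation}\label{eq:large}
\nu(A')\,\nu(B')\geq\frac{\delta^2}{C(N+k_0)^4}
\end{equation}
and $|x-y|^2$ varies by at most $C\delta$ on $A'\times B'$.

Let $x,x'\in A'$ and $y,y'\in B'$. The identity $|x-y|^2-|x'-y|^2=(x-x')\cdot(x+x'-2y)$ and its counterpart for $y,y'$ give
\begin{equation}\label{eq:radial}
|e\cdot(x-x')|\leq\theta_0|x-x'|+C\delta\,,\qquad|e\cdot(y-y')|\leq\theta_0|y-y'|+C\delta\,.
\end{equation}
Taking the alternating sum of the four squared distances gives
\begin{equation}\label{eq:orth}
|(x-x')\cdot(y-y')|\leq C\delta\,.
\end{equation}

By John's theorem, the closed convex hull of $A'-A'$ lies between a centered, possibly degenerate ellipsoid and its dilate by $\sqrt m$. Let $U$ be spanned by the axes of semi-length at most $\sqrt\delta$, including the degenerate ones. Then $|\pi_U(x-x')|\leq C\sqrt\delta$. Equation~\ref{eq:orth} remains true with $x-x'$ replaced by any point of the ellipsoid. Applying it to the other axes gives $|\pi_{U^\perp}(y-y')|\leq C\sqrt\delta$.

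Choose $W\in\mathcal S$ within $\theta'(W)$ of $U$. Then $W^\perp$ is equally close to $U^\perp$. Combining the last two bounds with Equation~\ref{eq:radial}, we obtain
\begin{align*}
|\pi_{W+e}(x-x')|&\leq\theta(W)\,|x-x'|+C\sqrt\delta\,,\\
|\pi_{W^\perp+e}(y-y')|&\leq\theta(W^\perp)\,|y-y'|+C\sqrt\delta\,.
\end{align*}
Fix $k_0$ so that $C\sqrt\delta\leq2^{-N}$ here and $C\delta\leq2^{-2N}$ in Equation~\ref{eq:radial}. Lemma~\ref{lem:thin} now applies to both $A'$ and $B'$. Since $\Delta(e)=1$, it gives
\[\nu(A')\,\nu(B')\leq2^{-N\left(\Delta(W+e)+\Delta(W^\perp+e)+2-2\epsilon\right)}.\]
The subspaces $W+e$ and $W^\perp+e$ span $\R^m$ and both contain $e$. By submodularity, their values of $\Delta$ add up to at least $\dim P+1=2+4\epsilon$. Thus $\nu(A')\nu(B')\leq2^{-N(4+2\epsilon)}$, which contradicts Equation~\ref{eq:large} for large $N$.
\end{proof}

\subsection{From Crossings to Octahedra}

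\begin{Lemma}\label{lem:induction}
Under the hypotheses of Proposition~\ref{prop:crossing}, $\spt\nu$ contains an $i$-octahedron for every $i$.
\end{Lemma}
\begin{proof}
Two distinct points form a $0$-octahedron. Suppose that we have an $i$-octahedron. Being an octahedron is an open condition. By Proposition~\ref{prop:crossing}, the distance is not constant on any neighborhood of a pair of distinct points of $\spt\nu$. So we may perturb the pairs until the diagonals have different lengths.

Let $u,v$ be the ends of the shortest diagonal. Replace them by a crossing with $x,x'$ very close to $u$ and $y,y'$ very close to $v$, and declare $xy$ and $x'y'$ to be diagonals. The four distances from $\{x,x'\}$ to $\{y,y'\}$ are close to $|u-v|$. They are therefore shorter than the remaining old diagonals, and longer than all other distances among the $2i+4$ points. Among these four, the new diagonals are the two longest. This is an $(i+1)$-octahedron.
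\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $g\geq0$, let $\mathcal K_g$ be the set of measures $\nu$ such that $\spt\nu$ contains no $i$-octahedron with gap greater than $g$. It is weakly closed, and $\mathcal K_0=\bigcap_{g>0}\mathcal K_g$.

Suppose that the first assertion fails for infinitely many $L$. For each such $L$, take a collection of cubes for which it fails. Let $\nu_L$ be the uniform measure on the sequences formed by the address of one of these cubes followed by zeros. Then $\spt\nu_L$ is a translate of the set of centers. Let $P_L$ be the average, over $0\leq k<L$, of the law of the Markov chain after $k$ steps from $\nu_L$. The state after $k$ steps lies in $\mathcal K_g$ for $g=3\sqrt m\,2^{k-L}$. By the chain rule, the entropy of the first digit has $P_L$-mean at least $s$.

That entropy is a continuous function of $\nu$. Hence a subsequential limit of $P_L$ is a CP-distribution of dimension at least $s$ that gives full mass to $\mathcal K_0$. The CP-distributions giving full mass to $\mathcal K_0$ form a compact face of the set of all CP-distributions, and dimension is continuous and affine. Its maximum on this face is attained at an extreme point. So there is an ergodic $P$ with $\dim P\geq s>1$ and $P(\mathcal K_0)=1$. This contradicts Lemma~\ref{lem:induction}, and proves the first assertion.

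Let $w=\sqrt m\,2^{-L}$ be the diameter of a cube. Moving the centers to arbitrary points of their closed cubes changes each distance by at most $w$. So
\begin{equation}\label{eq:robust}
\text{any choice of one point per cube is an $i$-octahedron with gap greater than $w$.}
\end{equation}
A set of Assouad dimension greater than $s$ meets, for arbitrarily large $L$, at least $2^{sL}$ of the sub-cubes $L$ levels below some dyadic cube. This proves (a).

For (b), let $Y$ lie in the union of the $2i+2$ closed cubes and meet each of them. On a range of scales of length greater than $w$, the Rips complex of $Y$ is constant. It is a join of $i+1$ complexes, each the disjoint union of two simplices, so it has the homotopy type of an $i$-sphere. Thus the cubes carry a stable class. Given $s'>s$ and a large $N$, choose $L$ with $N\leq2^L<2N$. Then $N^{s'}\geq2^{sL}$, so $\xi_i^m(N)<N^{s'}$. Since $s'>s>1$ are arbitrary, $\gamma_i^m\leq1$. A row of $N$ collinear lattice points shows that $\xi_i^m(N)\geq N$ when $i\geq1$.
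\end{proof}

\section{Upper Bounds}

From now on, we assume that the set $X$ or the support of $\mu$ lies in $[0,1)^m$. We can arrange this by an integer translation and a scaling by a power of two, which only changes constants. The constants $c$ and $C$ may depend on all fixed parameters, but not on $n$, $k$ or the point set. Let $N_k(Y)$ be the number of cubes of $\mathcal D_k$ that meet $Y$.

The next lemma compares a set with its nets, as in~\cite{S1,S2}. A related count for intervals with a fixed ratio of death to birth appears in~\cite{EKK}.

\begin{Lemma}\label{lem:upper}
If $\alpha>0$ and $\kappa$ is admissible, then every finite $\x\subset[0,1)^m$ satisfies
\[E^i_{\alpha,\kappa}(\x)\leq C\sum_{k\geq0}2^{-\alpha k}N_k(\x)\,.\]
\end{Lemma}
\begin{proof}
Let $\epsilon=8\sqrt m\,2^{-k}$. Form $\mathbf y$ by choosing one point of $\x$ from each occupied cube of $\mathcal D_k$. By stability, the intervals of $\PH_i(\x)$ with length in $(\epsilon,2\epsilon]$ inject into $\PH_i(\mathbf y)$, with endpoints moving by at most $\epsilon/4$. If $i\leq1$, there are at most $CN_k(\x)$ of them.

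Suppose that $i\geq2$, and consider those with $2^j\epsilon<\sup I\leq2^{j+1}\epsilon$, where $j\geq0$. Their images are born before time $2^{j+2}\epsilon$. So their number is at most the number of $i$-simplices of $\VR(\mathbf y,2^{j+2}\epsilon)$, which is at most $C2^{jmi}N_k(\x)$. Each contributes at most $C\epsilon^\alpha2^{-j\kappa}$. The sum over $j$ converges because $\kappa>mi$.

In both cases, these intervals contribute at most $C2^{-\alpha k}N_k(\x)$. Every interval is accounted for by some $k\geq0$.
\end{proof}

\begin{proof}[Proof of the Upper Bounds in Theorems~\ref{thm:regular}, \ref{thm:general} and~\ref{thm:box}]
If $\mu$ is $d$-Ahlfors regular, then $N_k(\x_n)\leq\min(n,C2^{kd})$. Summing gives $E^i_{\alpha,\kappa}(\x_n)\leq Cn^{(d-\alpha)/d}$ for $\alpha<d$. If $\alpha>\dim_{\mathrm{box}}(X)$, then $\sum2^{-\alpha k}N_k(X)$ converges. This gives the upper bounds in Theorems~\ref{thm:regular} and~\ref{thm:box}.

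For an arbitrary $\mu$ and $0<q'\leq1$, we have
\[\E N_k(\x_n)\leq\sum_{Q\in\mathcal D_k}\min(1,n\mu(Q))\leq n^{q'}S_k(q')\,.\]
Therefore
\begin{equation}\label{eq:upper}
\E\,E^i_{\alpha,\kappa}(\x_n)\leq C\sum_k2^{-\alpha k}\,\E N_k(\x_n)\leq Cn^{q'}\qquad\text{whenever }\tau(q')<\alpha\,.
\end{equation}
The function $\tau$ is convex and non-negative, and $\tau(1)=0$. In Theorem~\ref{thm:general} we have $\tau(q)=\alpha>0$, so $\tau(q')<\alpha$ for $q'>q$, and $\tau(q')>\alpha$ for $q'<q$. Equation~\ref{eq:upper} thus gives $\beta\leq q$. The bound in Lemma~\ref{lem:upper} increases with $n$. Applying Markov's inequality and the Borel--Cantelli lemma along powers of two gives the almost sure upper bound.
\end{proof}

\section{The Lower Bound}

As in~\cite{S1}, we count small configurations that are isolated from the rest of the sample. Theorem~\ref{thm:main} supplies the configurations. For a general measure we cannot say in advance at which scale they will appear, so we sum over all scales.

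Fix an odd integer $K>2\sqrt m+1$. For a dyadic cube $Q\subset[0,1)^m$ of side $\ell(Q)$, let $Q^*$ be the concentric cube of side $K\ell(Q)$. Let $s>1$, and let $L$ be large enough for Theorem~\ref{thm:main}. By the \emph{sub-cubes} of $Q$ we mean the dyadic cubes in $Q$ of side $2^{-L}\ell(Q)$.

\subsection{Isolated Octahedra}
Say that $Q$ is \textbf{successful} for $\x$ if $\x\cap Q^*$ lies in $Q$ and is an $i$-octahedron with gap at least $2^{-L}\ell(Q)$.

\begin{Lemma}\label{lem:success}
For every $\alpha>0$ and $\kappa\geq0$, we have $E^i_{\alpha,\kappa}(\x)\geq c\sum_{Q\text{ successful}}\ell(Q)^\alpha$.
\end{Lemma}
\begin{proof}
Consider the successful cubes of a given side $\ell$. Their octahedra are disjoint and have diameter at most $\sqrt m\,\ell$. Each is at distance at least $(K-1)\ell/2>\sqrt m\,\ell$ from all other points of $\x$. Up to that scale, the Rips complex is the disjoint union of the complexes of the octahedra and of the remaining points. So each octahedron contributes its own interval $I$ to $\PH_i(\x)$, with $2^{-L}\ell\leq|I|\leq\sup I\leq\sqrt m\,\ell$. This interval adds at least $c\ell^\alpha$ to the sum. An interval can satisfy these inequalities for only a bounded number of dyadic values of $\ell$.
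\end{proof}

\subsection{Rich Cubes}
Given $0<q<1$, choose $\lambda>0$ with $K^m2^{mL}\lambda^q\leq1$. Call $Q$ \textbf{rich} if $\mu(Q)>0$ and at least $2^{sL}$ of its sub-cubes have measure at least $\lambda\mu(Q^*)$. Let $R_k(q)$ be the sum of $\mu(Q)^q$ over the rich cubes of $\mathcal D_k$.

\begin{Lemma}\label{lem:rich}
$S_{k+L}(q)\leq2\cdot2^{sL(1-q)}S_k(q)+2^{mL}R_k(q)$.
\end{Lemma}
\begin{proof}
The sub-cubes of a rich cube $Q$ contribute at most $2^{mL}\mu(Q)^q$ to $S_{k+L}(q)$. By H\"older's inequality, those of any other cube contribute at most
\[2^{sL(1-q)}\mu(Q)^q+2^{mL}\lambda^q\mu(Q^*)^q\,.\]
Since $q<1$, we have $\sum_{Q\in\mathcal D_k}\mu(Q^*)^q\leq K^mS_k(q)$. The choice of $\lambda$ completes the proof.
\end{proof}

\begin{Lemma}\label{lem:random}
Fix $A\geq1$, $\alpha>0$ and $\kappa\geq0$. Let $W_n$ be the sum of $\ell(Q)^\alpha$ over the rich cubes with $1/A\leq n\mu(Q^*)\leq A$. Then $W_n$ is finite, and for all large $n$,
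\[\E\,E^i_{\alpha,\kappa}(\x_n)\geq cW_n\qquad\text{and}\qquad\Prob\big(E^i_{\alpha,\kappa}(\x_n)<cW_n\big)\leq C/W_n\,.\]
\end{Lemma}
\begin{proof}
There are at most $K^mAn$ such cubes of each size, so $W_n$ is finite. In each of them, Theorem~\ref{thm:main} selects $2i+2$ sub-cubes of measure at least $\lambda/(An)$. Let $Z_Q$ be the indicator that exactly one sample lies in each selected sub-cube and that no other sample lies in $Q^*$. By Equation~\ref{eq:robust}, $Q$ is successful when $Z_Q=1$. For large $n$,
\[\E Z_Q\geq n(n-1)\cdots(n-2i-1)\left(\frac{\lambda}{An}\right)^{2i+2}\left(1-\frac An\right)^n\geq c\,.\]
Let $F=\sum\ell(Q)^\alpha Z_Q$ and $g=\sum\ell(Q)^\alpha1_{Q^*}$, with both sums taken over these cubes. Then $\E F\geq cW_n$. Also $g\leq C$, because the cubes $Q^*$ of a given size have bounded overlap. Replacing a sample $x$ by $x'$ changes $F$ by at most $g(x)+g(x')$. The Efron--Stein inequality gives
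\[\operatorname{Var}F\leq2n\int g^2\,d\mu\leq Cn\int g\,d\mu\leq CW_n\,.\]
The claims follow from Lemma~\ref{lem:success} and Chebyshev's inequality.
\end{proof}

\subsection{Proof of the Lower Bound in Theorems~\ref{thm:regular}, \ref{thm:general} and~\ref{thm:box}}

\begin{proof}[Proof for Theorem~\ref{thm:regular}]
Choose $1<s<d$, and use rich cubes with exponent $1/2$. Ahlfors regularity gives $\mu(Q)\leq C2^{-kd}$ for $Q\in\mathcal D_k$, and $S_k(1/2)\approx2^{kd/2}$ with constants independent of $L$. For large $L$, the first term on the right in Lemma~\ref{lem:rich} is therefore at most half of the left side. So $R_k(1/2)\geq c2^{kd/2}$, and $\mathcal D_k$ contains at least $c2^{kd}$ rich cubes. Each has $\mu(Q^*)\approx2^{-kd}$. Choose $k$ with $2^{kd}\approx n$. For a suitable constant $A$, we obtain $W_n\geq cn^{(d-\alpha)/d}$. This tends to infinity, and Lemma~\ref{lem:random} applies.
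\end{proof}

\begin{proof}[Proof for Theorem~\ref{thm:general}]
Choose $1<s<D_q$. Let $0<q'<q$ be close enough to $q$ that $s(1-q')<\alpha$. Take $L$ so large that $2\cdot2^{(s(1-q')-\alpha)L}\leq1/2$, and use rich cubes with exponent $q'$. Lemma~\ref{lem:rich} gives
\[2^{-\alpha(k+L)}S_{k+L}(q')\leq\tfrac12\,2^{-\alpha k}S_k(q')+C2^{-\alpha k}R_k(q')\,.\]
Since $\tau(q')>\alpha$, the series $\sum2^{-\alpha k}S_k(q')$ diverges. Summing the inequality shows that $\sum2^{-\alpha k}R_k(q')$ also diverges. Hence
\[\sum_{Q\text{ rich}}\ell(Q)^\alpha\mu(Q^*)^{q'}=\infty\,.\]
Group these cubes according to the integer $j$ with $1/2<2^j\mu(Q^*)\leq1$. With $A=2$, we obtain $\sum_j2^{-jq'}W_{2^j}=\infty$. So, for every $0<q''<q'$, there are infinitely many powers of two $n$ with $W_n\geq n^{q''}$. Lemma~\ref{lem:random} gives $\beta\geq q''$. The reciprocals of these $W_n$ are summable, so the Borel--Cantelli lemma shows that the almost sure upper limit is also at least $q''$. Letting $q''$ and $q'$ tend to $q$ proves the lower bounds. Finally, $\beta=q$ gives $\alpha/(1-\beta)=D_q$.
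\end{proof}

\begin{proof}[Proof for Theorem~\ref{thm:box}]
Let $1<s<\alpha<\alpha'<\dim_{\mathrm{box}}(X)$, and take $L$ large enough that $2^{(s-\alpha')L}\leq1/2$. Let $R_k$ now be the number of cubes of $\mathcal D_k$ with at least $2^{sL}$ sub-cubes meeting $X$. Then $N_{k+L}(X)\leq2^{sL}N_k(X)+2^{mL}R_k$. As in the previous proof, $\sum2^{-\alpha'k}R_k$ diverges. So $2^{-\alpha k}R_k$ is unbounded.

At least $R_k/K^m$ of these cubes have pairwise disjoint enlargements $Q^*$. In each, choose an octahedron of points of $X$ by Equation~\ref{eq:robust}, and let $\x$ be the union. All of the chosen cubes are successful, so $E^i_{\alpha,\kappa}(\x)\geq c2^{-\alpha k}R_k$ by Lemma~\ref{lem:success}. Thus the sums are unbounded for $\alpha$. All intervals have length at most $\sqrt m$, so they are also unbounded for every smaller positive exponent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:same}]
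Let $\beta$ be the growth exponent in degree zero. It is positive by hypothesis. Let $q$ be the infimum of the $q'\in(0,1]$ with $\tau(q')<\alpha$. Equation~\ref{eq:upper} gives $q\geq\beta>0$. The bound $\tau(q')\leq m(1-q')$ gives $q<1$. By continuity, $\tau(q)=\alpha$. So $D_q=\alpha/(1-q)\geq\alpha/(1-\beta)>1$, and Theorem~\ref{thm:general} applies in every degree.
\end{proof}

\appendix
\section{Construction of Counterexample~\ref{counter}}

Goff~\cite{goff} found sets of $n$ points whose Rips complexes have second Betti number at least $cn^{3/2}$. We show that random samples from three tori behave similarly.

First let $i=2$. Let $p_1,p_2,p_3$ be the vertices of an equilateral triangle of side $3$ centered at the origin of $\R^2$. With $u,v,w$ ranging over the unit circle in $\R^2$, define tori in $\R^8$ by
\[X_1=\{(u,v,0,p_1)\},\qquad X_2=\{(u,0,w,p_2)\},\qquad X_3=\{(0,v,w,p_3)\}\,.\]
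The normalized area measure on their union is $2$-Ahlfors regular. Each torus has diameter $\sqrt8$. Any two tori share one circular coordinate. The squared distance between points on different tori is $11$ plus the squared distance between their values of that coordinate.

Put $\delta=n^{-1/2}$, $r=\sqrt{11+\delta^2}$ and $r'=\sqrt{11+4\delta^2}$. Call a triangle \emph{exposed} if it has one vertex on each torus, belongs to $\VR(\x_n,r)$, and is a maximal simplex of $\VR(\x_n,r')$. Three given samples satisfy the first two conditions with probability $\approx\delta^3$. A fourth sample is within $r'$ of all three only if both of its circular coordinates lie in prescribed arcs of length $O(\delta)$. This has probability $O(1/n)$. So the number $F$ of exposed triangles satisfies $\E F\geq cn^3\delta^3=cn^{3/2}$.

Let $\Gamma$ consist of the simplices of $\VR(\x_n,r)$ that meet at most two tori. Let $\Gamma_0$ be the union of the three full simplices spanned by the samples on the individual tori. Then $H_1(\Gamma)$ injects into $H_1(\Gamma,\Gamma_0)$, which is generated by edges between different tori. Two edges from the same vertex to the same other torus are homologous in this relative group. Hence $\dim H_1(\Gamma)\leq2n$.

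The linear combinations of exposed triangles whose boundary vanishes in $H_1(\Gamma)$ thus form a space of dimension at least $F-2n$. Each such combination becomes a cycle after adding a chain in $\Gamma$. If the combination is non-zero, this cycle has a non-zero coefficient on a maximal simplex of $\VR(\x_n,r')$, so it is not a boundary there. Therefore at least $F-2n$ intervals of $\PH_2(\x_n)$ contain $[r,r']$. Since $r'-r\approx1/n$, we obtain $\E\,E^2_\alpha(\x_n)\geq c_\alpha n^{3/2-\alpha}$ for large $n$.

For $i>2$, add $i-2$ coordinates with unit vectors $e_1,\ldots,e_{i-2}$. Place a square of diameter $1/10$ at each point $\pm2e_j$, and give equal mass to all the tori and squares. The measure is still $2$-Ahlfors regular. The points of the tori have norm $\sqrt5$. So, for large $n$, opposite squares are more than $r'$ apart, and all other distances involving a point of a square are less than $r$. Except with exponentially small probability, every square contains a sample. In that case, the inclusion $\VR(\x_n,r)\subset\VR(\x_n,r')$ is, up to homotopy, the $(i-2)$-fold suspension of the inclusion for the samples on the tori. The same estimate follows in degree $i$. \qed

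\end{document}
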